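# A short proof that pulsed limit cycles with shear become strange attractors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ott and Stenlund proved that a weakly attracting limit cycle with enough shear, driven by periodic pulses, has a strange attractor for a positive-measure set of forcing periods. Their proof verifies the hypotheses of the Wang–Young rank one theorem. We give a much shorter verification. The singular limit is computed from one decay estimate and one integration by parts. A Misiurewicz parameter is then found by repeatedly cutting an interval into thirds.

## 1. Introduction

Wang and Young developed the theory of rank one attractors [WY01, WY02, WY08, WY13]. They applied it to kicked linear shear flows, to Hopf bifurcations, and to arbitrary limit cycles with specially chosen kicks [WY02, WY03]. Ott and Stenlund [OS, Theorem 1] treated general limit cycles and pulses of positive duration, under a computable condition on the shear.

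To my knowledge, theirs is the only existing proof of that theorem. It has two long parts.

- The first obtains an implicit equation for the singular limit and bounds five error terms in $C^3$ [OS, §3 and Appendix A].
- The second, in the manner of [WY02], finds a Misiurewicz parameter. It uses an induction on "admissible configurations" and two distortion lemmas [OS, §5].

For related circle maps, Ott [O] finds Misiurewicz maps by varying as many parameters as there are critical points, whereas here only the forcing period may vary. Takahasi [T] obtains finer measure estimates by a longer induction.

**What is new.** We replace both parts of the proof.

1. After rescaling the normal variable and time, the whole relaxation is described by one integral, which needs a uniform estimate only in $C^2$. In the phase coordinate, the limit family is exactly $g+a$, so its critical points and derivatives do not depend on $a$.
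2. The critical points take turns choosing a third of the parameter interval. The only distortion bound needed is a pointwise inequality $|x_k''|\le |x_k'|^2$, proved by a two-line induction.
3. The critical neighbourhood has radius of order $\Lambda^{-1/2}$, where $\Lambda$ is the size of $g'$. At this scale, the recovery of derivatives needs no distortion estimate.

The rank one theorem is the only deep result we cite, and we use it in the same form as [OS]. We use no lemma of [OS]. We also prove the $C^3$ convergence to the singular limit, which [OS] imports from [WY03].

Several ingredients are classical. Asymptotic phase is treated in [G], and its role in singular limits is explained in [WY03, LY]. Taking turns is Schmidt's device for intersecting winning sets [S]. The inequality in item 2 is a parameter version of the Rényi–Adler condition for expanding maps. Recovering derivative by following a critical orbit is the binding idea of Benedicks and Carleson.

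## 2. The theorem

### Setting

Let $f$ and $F$ be vector fields on $\mathbb R^n$, of class $C^5$ and $C^4$. Let $\Gamma$ be an attracting hyperbolic periodic orbit of $f$, with length $L$ and period $p_0$. Consider
$$\dot x=f(x)+\varepsilon P(t)F(x),$$
where $P$ is $T$-periodic, equal to $1$ on $[0,\rho]$ and to $0$ on $(\rho,T)$. The time-$T$ map is
$$G_T=\varphi_{T-\rho}\circ H,$$
where $\varphi_t$ is the flow of $f$ and $H$ is the time-$\rho$ map of $f+\varepsilon F$.

The theorem is formulated in Floquet coordinates $(s,z)\in\mathbb S\times\mathbb R^{n-1}$, where $\mathbb S=\mathbb R/2L\mathbb Z$. Here $s$ is arclength along $\Gamma$ and $z$ is a linear coordinate on the normal space. These coordinates cover a neighbourhood of $\Gamma$ twice. The equations read
$$
\begin{aligned}
P=0:\quad&\frac{dt}{ds}=b(s)+\langle\beta(s),z\rangle+\omega_1,&\quad \frac{dz}{ds}&=Az+\omega_2,\\
P=1:\quad&\frac{dt}{ds}=b(s)+\langle\beta(s),z\rangle+\omega_3,&\frac{dz}{ds}&=Az+\varepsilon\zeta(s)+\omega_4.
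\end{aligned}\tag{2.1}
$$
All functions here are $C^4$, the speed along $\Gamma$ is $1/b$, and the $\omega_i$ are remainders. As in [OS], we assume $A=\operatorname{diag}(\lambda_1,\dots,\lambda_{n-1})$ with $0>\lambda_1\ge\dots\ge\lambda_{n-1}$. Put
$$
\Sigma=\int_0^{2L}\beta,\qquad \sigma=|\Sigma|,\qquad \lambda=|\lambda_1|,\qquad \Lambda=\frac{\varepsilon\sigma}{\lambda},\qquad D=-\frac A\lambda,\qquad d=\frac{D^{-1}\Sigma}{\sigma}.
$$
The matrix $D$ is diagonal with entries at least $1$, and $d\neq0$. Define $\tilde s=\tilde s(s)$ and $\Phi:\mathbb S\to\mathbb R$ by
$$\int_s^{\tilde s}b=\rho,\qquad \Phi(s)=\Big\langle d,\int_s^{\tilde s}\zeta\Big\rangle .$$

We keep the standing assumptions of [OS] on the tube. It is $M=\{|z|\le r\}$ with $r\le\kappa_0\varepsilon$. The equations (2.1) hold on $\tilde M=\{|z|\le2r\}$, and orbits starting in $M$ stay in $\tilde M$ during the pulse.

The remainders $\omega_1,\omega_2$ vanish at $z=0$. Let $\|\omega\|$ be the $C^3$ norm of $(s,u)\mapsto\omega(s,\varepsilon u)$ on $|u|\le 2r/\varepsilon$. The Taylor bounds used in [OS] give $\|\omega_3\|=O(\varepsilon)$ and $\|\omega_i\|=O(\varepsilon^2)$ for $i=1,2,4$. We assume only
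$$
\|\omega_1\|\le K_0\varepsilon^2\sigma^2,\quad \|\omega_2\|\le K_0\varepsilon^2(1+\lambda\sigma),\quad \|\omega_3\|\le K_0\varepsilon\sigma,\quad \|\omega_4\|\le K_0\varepsilon^2\sigma. \tag{2.2}
$$
These bounds are weaker, since $\sigma>1$ under the hypotheses below.

The *parameters* are $\varepsilon,\sigma,\lambda$. The *fixed data* are $b,\zeta,\beta/\sigma,D,\rho,\kappa_0,K_0$. In particular, $\Phi$ is fixed.

### Statement

An embedding $G:M\to\operatorname{int}M$ has property **(SA)** if its attractor $\bigcap_k G^k(M)$ carries exactly one SRB measure $\nu$, and the following hold.

- The measure $\nu$ has no zero Lyapunov exponent, and $(G,\nu)$ is mixing and Bernoulli.
- Lebesgue almost every $x\in M$ is $\nu$-generic and satisfies $\lim_k\frac1k\log\|DG^k(x)\|>0$.
- Hölder observables have exponentially decaying correlations, with one rate for each Hölder exponent. They satisfy the central limit theorem, with positive variance unless the centred observable is an $L^2$ coboundary.

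This is the conjunction of (SA1)–(SA4) in [OS].

**Theorem 1.** *Suppose $\Phi$ is a Morse function, and let $\ell>0$. There are constants $0<\kappa_1<\kappa_2$, depending only on $\ell$ and the fixed data, with the following property. Let $\varepsilon$ be small for the given vector field, in the sense that*
$$\varepsilon<\kappa_1/\sigma. \tag{2.3}$$
*If*
$$\lambda<\kappa_1,\qquad \frac\varepsilon\lambda<\kappa_1,\qquad \frac{\varepsilon\sigma}\lambda>\kappa_2, \tag{2.4}$$
*then there are $T_1>0$ and $\Delta\subset[T_1,\infty)$ such that $G_T$ has property (SA) for every $T\in\Delta$. The set $\Delta$ meets every interval of length $\ell$ in $[T_1,\infty)$ in positive Lebesgue measure.*

The theorem of Ott and Stenlund is the case $\ell=1$, and (2.4) lists its three hypotheses. Inequality (2.3) quantifies their standing assumption that $\varepsilon$ and the radius of the tube are sufficiently small. Their proof needs it too: [OS, Proposition 3.1] treats $\langle\beta,z\rangle$, which has size $\varepsilon\sigma$ during the pulse, as a small perturbation.

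Making this explicit loses nothing, whichever way one reads the constants in [OS].

- Suppose they may depend on an upper bound $\sigma_*$ for $\sigma$, as the constant in that proposition does. Replace $\kappa_1$ by $\min(\kappa_1,\sqrt{\kappa_1/\sigma_*})$ in (2.4). Then (2.3) is automatic, because $\varepsilon\sigma=\lambda(\varepsilon/\lambda)\sigma$. This gives their statement verbatim, with a nonempty parameter range for large $\sigma_*$.
- If they must be independent of $\sigma$, then the statement without (2.3) is false. Section 7 gives an example.

## 3. The rank one theorem

Let $\mathbb T$ be a circle, and let $N$ be its product with a closed ball centred at $0$ in $\mathbb R^{n-1}$, with coordinates $(\theta,u)$. Let $J$ be a compact interval. For $a\in J$ and large integers $m$, let $G_{a,m}:N\to\operatorname{int}N$ be embeddings, jointly $C^3$ in the point and $a$. Assume:

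**(W1) Singular limit.** As $m\to\infty$, the maps $G_{a,m}$ converge in $C^3(N\times J)$ to maps of the form $(\mathcal G_a,0)$. The ratios $|\det DG_{a,m}(x)|/|\det DG_{a,m}(x')|$ are bounded uniformly in $x,x',a,m$.

Put $g_a=\mathcal G_a(\cdot,0)$. Let $a^*\in\operatorname{int}J$, write $g_*=g_{a^*}$, and let $\mathcal C$ be the critical set of $g_*$. Assume also:

**(W2) Nondegeneracy.** $\partial_u\mathcal G_{a^*}(c,0)\ne0$ for all $c\in\mathcal C$.

**(W3) Misiurewicz condition.** There are a neighbourhood $U$ of $\mathcal C$ and constants $\gamma>0$, $k_0\ge1$, $0<c_0\le1$ such that:

1. If $g_*^j(x)\notin U$ for $0\le j<k$, then $|(g_*^k)'(x)|\ge e^{\gamma k}$ when $k\ge k_0$, and $|(g_*^k)'(x)|\ge c_0e^{\gamma k}$ when $g_*^k(x)\in U$.
2. $g_*^j(c)\notin U$ for all $c\in\mathcal C$ and $j\ge1$.
3. $g_*''\neq0$ on $U$. For each $x\in U\setminus\mathcal C$ there is $p\ge1$ such that $g_*^j(x)\notin U$ for $0<j<p$ and $|(g_*^p)'(x)|\ge c_0^{-1}e^{\gamma p/3}$.

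**(W4) Transversality.** For $c\in\mathcal C$, let $c(a)$ be its continuation as a critical point. Let $y(a)$ be the continuation of $g_*(c)$ with unchanged itinerary. Then $\frac d{da}g_a(c(a))\ne y'(a)$ at $a=a^*$.

**(W5) Mixing.** We have $e^{\gamma/3}>2$. The $0$–$1$ matrix recording the inclusions $g_*(I_i)\supset I_j$ among the intervals of monotonicity of $g_*$ has a positive power.

**Rank one theorem** (Wang–Young [WY01, WY02, WY08, WY13], as formulated in [OS, §4]). *Under (W1)–(W5), for every sufficiently large $m$, the map $G_{a,m}$ has property (SA) for a positive-measure set of $a\in J$.*

## 4. The singular limit

Put $u=z/\varepsilon$ and
$$\eta=\lambda+\varepsilon/\lambda+\varepsilon\sigma<3\kappa_1 .$$
Throughout this section, $\eta$ is small and $\Lambda\ge1$. We write $O_k(\eta)$ for a function whose $C^k$ norm is at most $\eta$ times a constant depending only on the fixed data.

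We work on the double cover. Let $N\subset\tilde N\subset\mathbb S\times\mathbb R^{n-1}$ be the solid tori $|u|\le r/\varepsilon$ and $|u|\le2r/\varepsilon$. Their radii are at most $2\kappa_0$. The phase coordinate
$$\theta=\tau(s)=\int_0^sb$$
identifies $\mathbb S$ with $\mathbb T=\mathbb R/2p_0\mathbb Z$.

**Proposition 2.** *There is a $C^3$ map $\mathcal G:N\to\mathbb T$ of the form*
$$\mathcal G=\tau(s)-\frac\Lambda{2L}\big(\Phi(s)+\langle d,u\rangle+O_2(\eta)\big) \tag{4.1}$$
*with the following property. For fixed $\varepsilon,\sigma,\lambda$, the maps $G_{a,m}:=G_{a+2p_0m}$, $a\in[0,2p_0]$, satisfy (W1) in the coordinates $(\theta,u)$, with $\mathcal G_a=\mathcal G+a$.*

The proof occupies the rest of this section.

### The pulse

By (2.1) and (2.2), during the pulse we have $dt/ds=b+O_3(\eta)$ and $du/ds=\zeta+O_3(\eta)$. Hence $(\dot s,\dot u)=(1,\zeta(s))/b(s)+O_3(\eta)$. The time $\rho$ is fixed, so smooth dependence of solutions on the vector field gives
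$$H(s,u)=\Big(\tilde s,\ u+\int_s^{\tilde s}\zeta\Big)+O_2(\eta). \tag{4.2}$$

### One decay estimate

Between pulses,
$$\frac{dt}{ds}=b(s)+\varepsilon\sigma h(s,u),\qquad \frac{du}{ds}=\lambda\big(-Du+R(s,u)\big).$$
The functions $h$ and $R$ are $C^4$ and vanish at $u=0$. With $\beta_0=\beta/\sigma$, the bounds (2.2) give
$$h=\langle\beta_0(s),u\rangle+O_3(\eta),\qquad R=O_3(\eta). \tag{4.3}$$
Take $\eta$ so small that $b+\varepsilon\sigma h>0$ and $\|\partial_uR\|\le\frac14$.

The unforced flow is then a time change of the flow
$$X_v(s,u)=\big(s+v/\lambda,\ u_v(s,u)\big)$$
of the vector field $Y=(1/\lambda,\,-Du+R)$. Since $|R|\le|u|/4$, we have $|u_v|\le e^{-3v/4}|u|$. In particular, $\tilde N$ is forward invariant.

**Lemma 3.** *Let $0\le k\le3$, and let $\psi\in C^{k+1}(\tilde N)$ vanish at $u=0$. Then*
$$\|\psi\circ X_v\|_{C^k}\le C\|\psi\|_{C^{k+1}}\,e^{-v/2}\qquad(v\ge0).$$
*The constant $C$ depends only on the fixed data and an upper bound for $\|R\|_{C^{k+1}}$. In particular, for $k\le2$ it is independent of the parameters.*

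*Proof.* Let $\partial^\alpha$ be a derivative in $(s,u)$ with $1\le|\alpha|\le k$. The chain rule gives
$$\partial^\alpha(\psi\circ X_v)=\partial_u\psi(X_v)\,\partial^\alpha u_v+e_\alpha(\psi). \tag{4.4}$$
No factor $1/\lambda$ appears, because $v$ is held fixed. Each term of $e_\alpha(\psi)$ has one of two forms:

- a derivative of $\psi$ times a nonempty product of derivatives of $u_v$ of order less than $|\alpha|$;
- $\partial_s^{|\alpha|}\psi(X_v)$, which is bounded by $C\|\psi\|_{C^{k+1}}|u_v|$ because $\psi(s,0)=0$.

Assume inductively that $u_v$ and its derivatives of order less than $|\alpha|$ are bounded by $Ce^{-v/2}$. Then $|e_\alpha(\psi)|\le C\|\psi\|_{C^{k+1}}e^{-v/2}$. The function $w=\partial^\alpha u_v$ satisfies
$$\partial_vw=\big(-D+\partial_uR(X_v)\big)w+e_\alpha(R),\qquad |w(0)|\le1 .$$
The homogeneous equation contracts at rate at least $3/4$. Therefore
$$|w(v)|\le e^{-3v/4}+C\int_0^ve^{-3(v-v')/4}e^{-v'/2}\,dv'\le C'e^{-v/2}.$$
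This completes the induction, and (4.4) gives the lemma. ∎

### The asymptotic phase

Define
$$W=\int_0^\infty h\circ X_v\,dv,\qquad \Theta=\tau(s)-\Lambda W .$$
By Lemma 3, $W$ is $C^3$. Also $W(s,0)=0$, and the derivative of $W$ along $Y$ is $-h$. Thus $Y\Theta=(b+\varepsilon\sigma h)/\lambda=dt/dv$, which means
$$\Theta\circ\varphi_t=\Theta+t. \tag{4.5}$$

We now compute $W$. Variation of constants and Lemma 3, applied with $\psi=R$ and $k=2$, give
$$u_v-e^{-vD}u=\int_0^ve^{-(v-v')D}\,R\circ X_{v'}\,dv'=e^{-v/2}O_2(\eta).$$
Applying the lemma also to $\psi=h-\langle\beta_0,u\rangle$, we obtain
$$W=\int_0^\infty\big\langle\beta_0(s+v/\lambda),e^{-vD}u\big\rangle\,dv+O_2(\eta).$$

The mean of $\beta_0$ is $Dd/(2L)$, so $\beta_0=Dd/(2L)+\chi'$ for a fixed periodic function $\chi$. The mean contributes $\langle d,u\rangle/(2L)$ to the integral. By integration by parts, $\chi'$ contributes
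$$-\lambda\langle\chi(s),u\rangle+\lambda\int_0^\infty\big\langle\chi(s+v/\lambda),De^{-vD}u\big\rangle\,dv=O_2(\lambda).$$
Hence
$$W=\frac{\langle d,u\rangle}{2L}+O_2(\eta). \tag{4.6}$$

Set $\mathcal G=\Theta\circ H-\rho$. Since $\tau(\tilde s)=\tau(s)+\rho$, equations (4.2) and (4.6) give (4.1).

### Convergence

Now fix the parameters, and allow constants to depend on them.

We have $\partial_v^ju_v=(Y^ju)\circ X_v$. For $j\le3$, the function $Y^ju$ is $C^{4-j}$ and vanishes at $u=0$. By Lemma 3, $u_v(x)$ and all its derivatives in $(v,x)$ up to order $3$ decay exponentially. In particular, $X_v(x)$ has bounded derivatives of orders $1$ to $3$.

The same is then true of the elapsed time $t=\Theta(X_vx)-\Theta(x)$, where we lift $s$ and $\Theta$ to $\mathbb R$. Since $\partial_vt$ lies between two positive constants, the inverse function $v(t,x)$ grows linearly in $t$ and also has bounded derivatives of orders $1$ to $3$.

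It follows that $\varphi_t(x)=X_{v(t,x)}(x)$ has bounded derivatives of orders $1$ to $3$ in $(t,x)$, and that its $u$-component tends to $0$ exponentially in $C^3$. Since $W$ is $C^3$ and vanishes at $u=0$, the chain rule gives $W\circ\varphi_t\to0$ in $C^3$. By (4.5), the $\theta$-component of $\varphi_t$ is $\Theta+t+\Lambda W\circ\varphi_t$. Therefore, in the coordinates $(\theta,u)$,
$$\varphi_t(x)-(\Theta(x)+t,\,0)\longrightarrow0\qquad(t\to\infty). \tag{4.7}$$
The convergence holds in $C^3$ with respect to $(t,x)$, and it is exponential in $C^0$.

Composing with $H$ shows that $G_{a,m}$ embeds $N$ in its interior for large $m$, and that $G_{a,m}\to(\mathcal G+a,0)$ in $C^3$.

Finally, let $Z$ be the unforced vector field in these coordinates. Liouville's formula and (4.7) give, uniformly in $x$ and $t\ge0$,
$$\log\det D\varphi_t(x)=\int_0^t\operatorname{div}Z\big(\Theta(x)+t',0\big)\,dt'+O(1)=\bar c\,t+O(1),$$
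where $\bar c$ is the mean of $\operatorname{div}Z(\cdot,0)$. The map $H$ is an embedding of a compact set and does not depend on $a$ or $m$. So the determinant ratios in (W1) are bounded. This proves Proposition 2. ∎

## 5. The circle maps

**Proposition 4.** *Let $\Psi:\mathbb T\to\mathbb R$ be a Morse function, and let $J$ be a compact interval of positive length. There are $\eta_0,\Lambda_0>0$ with the following property. If $\Lambda\ge\Lambda_0$ and $g:\mathbb T\to\mathbb T$ is a $C^3$ map with*
$$\|\Lambda^{-1}g'-\Psi'\|_{C^1}\le\eta_0,$$
*then the family $g_a=g+a$ satisfies (W3)–(W5) at some $a^*\in\operatorname{int}J$.*

*Proof.* The function $\Psi'$ has $q\ge2$ zeros, all simple. For small $\eta_0$, the critical set $\mathcal C$ of $g$ therefore has $q$ points, and there is $K$, depending only on $\Psi$, such that
$$|g'|,|g''|\le K\Lambda,\qquad |g'(x)|\ge\frac\Lambda K\operatorname{dist}(x,\mathcal C),$$
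and $g''\neq0$ within distance $1/K$ of $\mathcal C$. By Rolle's theorem, critical points are at least $1/K$ apart.

Put
$$B=K\Lambda,\qquad E=3\sqrt B,\qquad \delta=KE/\Lambda,\qquad Q=3^q,\qquad w=13\delta .$$
Then
$$|g'|,|g''|\le B,\qquad |g'(x)|\ge\frac E\delta\operatorname{dist}(x,\mathcal C). \tag{5.1}$$
As $\Lambda\to\infty$, we have $E\to\infty$ and $\delta\to0$. Take $\Lambda$ so large that
$$E\ge\max(27,\,Q+1),\qquad 2Qw<\min\big(1,\ |J|,\ K^{-1}-4\delta\big).$$
The set $V=\{x:\operatorname{dist}(x,\mathcal C)\le2\delta\}$ then consists of $q$ arcs of length $4\delta$, separated by gaps longer than $2Qw$.

**Step 1: Parameter derivatives.** For $c\in\mathcal C$, write $x_k(a)=g_a^k(c)$. We claim that if $x_j(a)\notin V$ for $1\le j<k$, then
$$|x_k'(a)|\ge1,\qquad |x_k''(a)|\le|x_k'(a)|^2. \tag{5.2}$$

This holds for $x_1=g(c)+a$. Suppose it holds for $k$ and that $x_k\notin V$. Put $\mu=|g'(x_k)|\ge E$, so that $B\le\mu^2/9$. Differentiating $x_{k+1}=g(x_k)+a$ gives
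$$|x_{k+1}'|\ge(\mu-1)|x_k'|\ge Q|x_k'|, \tag{5.3}$$
$$|x_{k+1}''|\le(B+\mu)|x_k'|^2\le(\mu-1)^2|x_k'|^2\le|x_{k+1}'|^2.$$
This proves the claim.

**Step 2: A parameter whose critical orbits avoid $V$.** Start with a closed interval $I\subset\operatorname{int}J$ of length $Qw$. The critical points take turns in a fixed cyclic order. Each turn replaces $I$ by its closed left or right third. So $|I|$ is divided by $Q$ from the start of one turn of $c$ to the start of its next turn.

Each $c$ has its own counter $k$, initially $1$. We maintain the following condition at the start of each turn of $c$:
$$x_j(I)\cap V=\emptyset\ \text{ for }1\le j<k,\qquad\text{and}\qquad |I|\,|x_k'|\ge w\ \text{ on }I. \tag{$*$}$$
It holds at the first turn, since $x_1'=1$ and $|I|\ge w$. There are two cases.

*Case 1: $|I|\,|x_k'|\ge Qw$ throughout $I$.* Keep the left third and leave $k$ unchanged. Then $(*)$ holds at the next turn of $c$.

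*Case 2: $|I|\,|x_k'|<Qw$ somewhere in $I$.* By (5.2), the function $1/x_k'$ is $1$-Lipschitz on $I$. Hence throughout $I$,
$$\frac1{|x_k'|}>\frac{|I|}{Qw}-|I|\ge\frac{|I|}{2Qw}.$$
So $x_k$ maps $I$ monotonically onto an arc shorter than $2Qw$, which meets at most one arc of $V$. By $(*)$, the image of the middle third has length at least $w/3>4\delta$. Therefore the image of one of the two outer thirds misses $V$.

Keep that third and increase $k$ by one. By (5.3), condition $(*)$ holds at the next turn of $c$.

The intervals shrink to a point $a^*$. Each function $x_k'$ is bounded on $J$, so $(*)$ forces every counter to tend to infinity. Writing $g_*=g_{a^*}$, we conclude that
$$\operatorname{dist}(g_*^j(c),\mathcal C)>2\delta\qquad(c\in\mathcal C,\ j\ge1). \tag{5.4}$$

**Step 3: The Misiurewicz condition.** Take
$$U=\{x:\operatorname{dist}(x,\mathcal C)<\delta\},\qquad e^\gamma=27,\qquad k_0=c_0=1.$$
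Part 1 of (W3) holds because $|g'|\ge E\ge27$ outside $U$. Part 2 follows from (5.4). Also $g''\ne0$ on $U$, because $\delta<1/K$.

Let $c\in\mathcal C$ and $0<\xi=|x-c|<\delta$. Let $p$ be the least positive integer with $B^p\xi^2\ge\delta$. Since $g'(c)=0$, the upper bounds in (5.1) give
$$|g_*^j(x)-g_*^j(c)|\le B^j\xi^2<\delta\qquad(0<j<p).$$
By (5.4), these iterates of $x$ lie outside $U$. The lower bound in (5.1) now gives
$$|(g_*^p)'(x)|\ge\frac\xi\delta E^p=\frac{3^p\sqrt{B^p\xi^2}}{\delta}\ge\frac{3^p}{\sqrt\delta}\ge e^{\gamma p/3}.$$
This proves (W3).

**Step 4: Transversality and mixing.** The critical points do not move with $a$, so $\frac d{da}g_a(c)=1$.

The orbit $(y_j(a))_{j\ge0}$ of the continuation $y(a)$ solves $y_{j+1}=g(y_j)+a$. At $a^*$ we have $|g'(y_j)|\ge E>1$ for all $j$, so the linearization of this system is invertible on bounded sequences. By the implicit function theorem, the orbit is differentiable in $a$, and $S=\sup_j|y_j'(a^*)|$ is finite.

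The identity $g'(y_j)y_j'=y_{j+1}'-1$ gives $ES\le S+1$. Hence $|y'(a^*)|\le1/(E-1)<1$, which proves (W4).

On each interval of monotonicity $I$, we have
$$\int_I|g'|\ge\frac{\Lambda|I|^2}{4K}\ge\frac{\Lambda}{4K^3}.$$
For large $\Lambda$, each such interval therefore maps onto all of $\mathbb T$. Since $e^{\gamma/3}=3$, condition (W5) holds. ∎

## 6. Proof of Theorem 1

Divide $[0,2p_0]$ into finitely many intervals $J$ of length at most $\ell/2$. The function $\Psi=-\Phi\circ\tau^{-1}/(2L)$ is Morse. In the coordinates $(\theta,u)$, put $g=\mathcal G(\cdot,0)$. By (4.1),
$$\Lambda^{-1}g'=\Psi'+\Lambda^{-1}+O_1(\eta),\qquad \partial_u\mathcal G=-\frac\Lambda{2L}\big(d+O_1(\eta)\big).$$

Choose $\kappa_1$ small and $\kappa_2$ large. Proposition 2 gives (W1). The second identity gives (W2), since $d\ne0$. The first identity and Proposition 4 give (W3)–(W5) at some parameter inside each $J$.

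Apply the rank one theorem to each of these finitely many intervals. There is $m_0$ such that, for every $J$ and every $m\ge m_0$, the map $G_T$ on $N$ has property (SA) for a positive-measure set of $T\in J+2p_0m$. Let $\Delta$ be the union of these sets, and put $T_1=2p_0m_0$. Every interval of length $\ell$ in $[T_1,\infty)$ contains one of the intervals $J+2p_0m$, so it meets $\Delta$ in positive measure.

It remains to descend from the double cover. The full preimage of $M$ is the union of $N$ and its image under the deck involution, which commutes with the lifted map. By (4.7), after increasing $m_0$, the lifted map sends this preimage into $\operatorname{int}N$. So (SA) holds on the full preimage.

Projecting a measure preserves the SRB property, as does lifting it with equal weights on the two sheets. Thus $G_T$ has exactly one SRB measure in $M$, and its symmetric lift is the SRB measure upstairs. The assertions about exponents, generic points, correlations and the central limit theorem follow by lifting points and observables. A coboundary equation upstairs descends by averaging over the two sheets. Finally, a factor of a Bernoulli system is Bernoulli, by Ornstein's theorem. Hence $G_T:M\to\operatorname{int}M$ has property (SA) for every $T\in\Delta$. ∎

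## 7. Why the pulse must be small relative to the shear

This section is not part of the proof. It shows that (2.3) cannot be omitted if the constants are independent of $\sigma$.

Take $n=2$ and let $\Gamma$ be the unit circle. Define $f$ and $F$ near $\Gamma$ by (2.1), with
$$b=1,\qquad \zeta=1+\cos s,\qquad \beta=\frac{\sigma}{4\pi}\zeta,\qquad \omega_1=\dots=\omega_4=0 .$$
Take $r=10\varepsilon$. Fix a small $c>0$ and put $\rho=2\pi+2\pi^2c$. Then $\Phi(s)=\rho+\sin(s+\rho)-\sin s$ is Morse.

Let $\varepsilon=\lambda^2$ and $\sigma=4\pi c/\lambda^2$. For any $\kappa_1,\kappa_2$, the inequalities (2.4) hold once $\lambda$ is small, while $\varepsilon\sigma=4\pi c$ stays fixed. The rescaled equations are
$$\frac{dt}{ds}=1+c\,\zeta(s)u,\qquad \frac{du}{ds}=-\lambda u+P\zeta(s).$$
For small $c$ and $\lambda$, the standing assumptions on the tube hold.

At $\lambda=0$, the pulse orbit from $(s_0,0)$ satisfies $t=s-s_0+cu^2/2$. It reaches $(s_0+2\pi,\,2\pi)$ exactly at time $\rho$. Hence, uniformly for small $c$,
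$$H(s,0)=(s+2\pi,\,2\pi)+O_1(\lambda).$$
Direct differentiation shows that the asymptotic phase is
$$\Theta=s-cu\Big(\frac1\lambda+\frac{\lambda\cos s-\sin s}{1+\lambda^2}\Big).$$
Therefore
$$g'(s)=\frac d{ds}\Theta(H(s,0))=1+O(c+\lambda)>\tfrac12,$$
and every limit map $g+a$ is a circle diffeomorphism.

The convergence (4.7) still holds, since its proof used only $\|\partial_uR\|\le\frac14$ and $dt/ds>0$. For all large $T$, the usual graph transform then shows that the attractor of $G_T$ is an invariant circle. A circle homeomorphism has zero entropy, whereas an SRB measure has positive entropy. So (SA) fails for all large $T$.
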